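# The Optimal Competitive Ratio for Private Partition Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In differentially private partition selection, each user holds at most $\Delta$ items, and a curator publishes as much of the union as user-level $(\varepsilon,\delta)$-privacy allows. Chen, Cohen-Addad, Epasto and Zadimoghaddam gave a parallel algorithm, MAD, that stochastically dominates uniform weighting. They asked for a quantitative guarantee against an optimum. We take as the optimum the largest number of items that users with unit $\ell_2$ budgets could lift to MAD's threshold, given full knowledge of the data. For small $\delta$ and $\Delta\le\delta^{-1/2}$, we prove that the best competitive ratio of any private algorithm is
$$\Theta\big(\min\{1,\ \log(1/\delta)/\log^2\Delta\}\big),$$
whereas the ratio of MAD is $\delta^{\Omega(1)}$. We also determine the optimal ratio at every larger threshold. One algorithm attains all these ratios, with near-linear work and polylogarithmically many parallel rounds. A variant outputs a superset of MAD's output at the same privacy parameters, and it recovers almost the whole optimum once the benchmark threshold is raised by a polylogarithmic factor.

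## 1 Introduction

Many private analyses begin by finding out which words, queries or keys occur in the data. This step is called *private partition selection*, or private set union. The universe of items is unbounded, every published item must belong to some user, and the aim is to publish many items. The datasets are large, so parallel algorithms are of particular interest.

The main theorems of Chen et al. [CCEZ25] say that their parallel algorithm MAD needs only the noise and threshold of uniform weighting, and that it stochastically dominates uniform weighting. They do not say how far either algorithm is from the best possible, and [CCEZ25] leaves a competitive analysis open. We give one, with matching upper and lower bounds.

### 1.1 Weight and Threshold Approach

In the standard approach, each user spreads weight over her items. The algorithm adds Gaussian noise of standard deviation $\sigma$ to each total and outputs the items that reach a threshold $\rho$. In the uniform algorithm, Basic, a user with set $S_u$ gives $1/\sqrt{|S_u|}$ to each of her items. MAD moves some weight away from items far above $\rho$. If Basic outputs an item with probability $q$, then MAD does so with probability at least $\min\{q,\Phi(\beta)\}$, where $\beta$ is a parameter and $\Phi$ is the Gaussian cdf.

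This approach has a natural ideal. An *allocation* is a family $y_{ui}\ge0$, with $y_{ui}=0$ for $i\notin S_u$, such that $\sum_i y_{ui}^2\le1$ for every user $u$. For a dataset $\mathcal S$, define
$$\mathrm{OPT}_\tau(\mathcal S)=\max_y\ \Big|\Big\{i:\sum_u y_{ui}\ge\tau\Big\}\Big|.$$
Basic and the sequential greedy algorithms of [GGK+20, CWG22] all compute allocations. The maximizing allocation, unlike theirs, is free of any sensitivity constraint.

An algorithm with output $U$ is *$R$-competitive at $\tau$* if $\mathbb E|U|\ge R\cdot\mathrm{OPT}_\tau(\mathcal S)$ whenever all sets have size at most $\Delta$. Let $R^*(\tau)$ be the supremum of $R$ over **all** $(\varepsilon,\delta)$-differentially private (DP) partition selection algorithms, whether or not they use weights.

### 1.2 Our Contributions

We design an algorithm called PayOnRelease (POR). Each user offers the same weight to all her items, but pays only when one of them is released. Her offer rises over time and falls when she pays. Items with no chance of release therefore cost her nothing.

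**Theorem 1.1** (Privacy and scalability; see Theorems 5.1 and 7.1). *POR is $(\varepsilon,\delta)$-DP. On $N$ user–item pairs, with high probability it takes $\mathrm{polylog}(N\Delta/\delta)$ rounds and $N\,\mathrm{polylog}(N\Delta/\delta)$ work.*

**Theorem 1.2** (Optimal ratio; see Theorems 6.1 and 6.5 and Corollary 6.6). *Let $\varepsilon\le1$ and $\delta\le\min\{\varepsilon^2,1/\Delta,1/e\}$. For every $\tau\ge1.6\ln(200\Delta/\delta)/\varepsilon$,*
$$R^*(\tau)=\Theta\left(\min\left\{1,\ \frac{\varepsilon^2\tau^2}{\ln(1/\delta)\,\ln^2\Delta}\right\}\right),$$
*and POR attains this order for all such $\tau$ at once. For sufficiently small $\delta$ and $\Delta\le\delta^{-1/2}$, the range includes $\tau=\rho$, where the ratio is $\Theta(\min\{1,\ln(1/\delta)/\ln^2\Delta\})$.*

In the last regime, Basic and MAD have ratio $\delta^{\Omega(1)}$ at $\rho$, and even at $\rho\sqrt\Delta/2$ (Section 6.3). Their item-by-item guarantee can nevertheless be kept in full.

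**Theorem 1.3** (Dominance; see Theorems 5.3 and 6.1). *For sufficiently small $\delta$, there is an $(\varepsilon,\delta)$-DP algorithm whose output contains that of MAD run with its usual $\sigma$ and $\rho$. With $L=\ln(1/\delta)$, its competitive ratio at $\tau$ is $1-O\big((L^2+L^{3/2}\ln\Delta)/(\varepsilon\tau)\big)$.*

Section 6.4 extends the formula for $R^*$ to thresholds with any constant above $1$ in place of $1.6$. It also treats unbounded sets.

### 1.3 Related Work

Weighting algorithms were developed in [KKMN09, GGK+20, CWG22, SDH23, CCEZ25], and the case $\Delta=1$ is solved exactly in [DVGM22]. Harrison and Manurangsi [HM26] solve that case for approximate Rényi DP. They also improve the two-round version of MAD empirically by replacing its Gaussian step. Dick, Joseph and Raman [DJR26] bound the frequency mass that Basic misses.

The closest quantitative work is by Dick et al. [DKK+25]. They normalize the output size by a dataset-specific upper bound on all private mechanisms. They show that no instance-optimal algorithm exists for $\Delta>1$, and that the best ratio degrades as $\Delta$ grows. Our benchmark accounts for the competition between a user's items, and the loss against it is only polylogarithmic.

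Several of our tools come from other settings.

- Charging a user only for outputs that involve her is the idea behind [GLM+10, KMS21, CL23].
- Turning one-sided privacy into ordinary privacy by subsampling is due to Ghazi et al. [GKK+24]. The privacy proof for our linear rule follows their argument.
- The rise and fall of offers resembles congestion control [KMT98].
- The lower bound uses fingerprinting [BUV14], with group privacy as in [SU16] and a skewed prior as in [SU17].
- The parallel implementation uses Picard iteration for point processes [BM96]. A related iteration parallelizes Markov chains in [LY22].

## 2 Preliminaries

A dataset $\mathcal S$ is a finite collection of user sets $S_u$ with union $\mathcal U$. An algorithm must output a subset of $\mathcal U$. We assume $|S_u|\le\Delta$. Larger sets can be subsampled first, in which case utility refers to the capped data.

Throughout, $0<\varepsilon\le1$, $0<\delta\le1/e$, $\Delta\ge2$, and
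$$L=\ln(1/\delta),\qquad K=\ln(200\Delta).$$
Implied constants are absolute unless indicated.

**Definition 2.1.** Two datasets are neighbors if they have the form $\mathcal S$ and $\mathcal S'=\mathcal S\cup\{S_v\}$. Items held only by $v$ are *novel*. An algorithm $M$ is $(\varepsilon,\delta)$-DP if $\Pr(M(\mathcal S')\in O)\le e^\varepsilon\Pr(M(\mathcal S)\in O)+\delta$ for all neighbors and events $O$, and likewise with $\mathcal S,\mathcal S'$ exchanged.

Iterating gives *group privacy*: for datasets that differ by $g$ users, the inequality holds with parameters $(g\varepsilon,\ \delta e^{g\varepsilon}/\varepsilon)$.

**Proposition 2.2** (Gaussian mechanism [BW18]). *Two Gaussians with covariance $\sigma^2I$ and means at distance $\mu\sigma$ satisfy the DP inequalities with parameters $(\varepsilon,\psi(\varepsilon,\mu))$, where, for $z=\varepsilon/\mu-\mu/2$,*
$$\psi(\varepsilon,\mu)=\Phi(-z)-e^\varepsilon\Phi(-z-\mu)=\int_0^\infty(1-e^{-\mu s})\Phi'(z+s)\,ds.$$

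Basic and MAD choose $\sigma$ and $\rho$ by
$$\psi(\varepsilon,1/\sigma)=\delta/2,\qquad \rho=\max_{t\in[\Delta]}\Big(t^{-1/2}+\sigma\Phi^{-1}\big((1-\delta/2)^{1/t}\big)\Big).$$
For fixed $\varepsilon$ and $\mu\to0$, the integral is asymptotic to $\varepsilon\Phi(-z)/z^2$. So as $\delta\to0$, with $\mu=1/\sigma$,
$$z\sim\varepsilon\sigma\sim\sqrt{2L},\qquad \Phi(-z)=O(\delta L/\varepsilon),\qquad \rho\sim\frac{2\sqrt{L(L+\ln\Delta)}}{\varepsilon}.\tag{1}$$
"Sufficiently small $\delta$" always means sufficiently small in terms of $\varepsilon$.

We use two standard facts about point processes [Bré81]. Suppose that items from a finite set are released over a bounded time interval at bounded rates $\lambda_i(t)$. Suppose the rates are *predictable*, that is, determined by the history before $t$. Then the transcript $((t_j,i_j))_j$ of releases has density
$$\prod_j\lambda_{i_j}(t_j)\cdot\exp\Big(-\int\sum_i\lambda_i(t)\,dt\Big).\tag{2}$$
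For bounded predictable $f_i(t)$, comparing with the process that has rates $\lambda_ie^{f_i}$ gives
$$\mathbb E\exp\Big(\sum_jf_{i_j}(t_j)-\int\sum_i\lambda_i(e^{f_i}-1)\,dt\Big)=1.\tag{3}$$

## 3 Offer and Release Meta-Algorithm

We describe the algorithm in continuous time, and Section 7 simulates it exactly in parallel. A user with balance $b$ makes the offer
$$\varphi(b)=\min\Big\{1,\ \tfrac1K\ln\big(1+e^{K(b-1)}\big)\Big\}.$$
This function is positive, nondecreasing and $1$-Lipschitz. Its logarithm is $K$-Lipschitz, because $z/(1+z)\le\ln(1+z)$. Also $\varphi(0)\le1/(200\Delta)$, and $\varphi(b)=1$ for $b\ge2$.

> **Algorithm 1: OfferAndRelease$(\mathcal S,c,r)$**
>
> **Input:** user sets, a cost function $c$, and an increasing rate function $r$.
>
> Time runs over $[-1,6]$.
> 1. Each balance $b_u$ is held at $0$ until time $0$. It then grows at unit speed.
> 2. User $u$ offers $x_u=\varphi(b_u)$. Item $i$ has weight $w_i=\sum_{u:i\in S_u}x_u$.
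> 3. Each unreleased $i\in\mathcal U$ is released at rate $\lambda_i=r(w_i)$. After its release, $\lambda_i=0$.
> 4. A release *hits* every holder of the item. After time $0$, a hit lowers $b_u$ by $c(x_u)$.
>
> **Output:** the set $U$ of released items.

Values at a release time are always those just before the release. Balances grow at speed at most $1$, so for $t'\le t$,
$$x_u(t)\le e^{K(t-t')}x_u(t'),\qquad w_i(t)\le e^{K(t-t')}w_i(t').\tag{4}$$

## 4 Adaptive Weighting Algorithms

Put $p=1-e^{-\varepsilon}$, $\varepsilon_0=\ln(1+e^\varepsilon)$ and $s(w)=(1-w/(100L))_+$. We use two rules.

| | Rule 1 (linear) | Rule 2 (quadratic) |
|---|---|---|
| cost $c(x)$ | $200x$ | $x^2/2$ |
| slope $a$ | $a_1=\varepsilon_0/1.035$ | $a_2=1/(100\sqrt L)$ |
| level $\theta$ | $\theta_1=(K+L)/a_1$ | $\theta_2=100(L+K\sqrt L)$ |
| $\ln r(w)$ | $a_1(w-\theta_1)$ | $a_2(w-\theta_2)-2Ls(w)^2$ |

Under both rules, $\ln r$ is $2$-Lipschitz, and
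$$r(w)=e^{a(w-\theta)}\ \text{ for }w\ge\theta,\qquad a\theta\ge K,\qquad r(1)\le4e^{-K-L}.\tag{5}$$

> **Algorithm 2: PayOnRelease**
>
> For $d\in\{1,2\}$, the algorithm $\mathrm{POR}_d$ keeps each user independently with probability $p$ and runs Algorithm 1 on the kept users with Rule $d$.
>
> POR runs $\mathrm{POR}_1$ or $\mathrm{POR}_2$ according to a fair coin.

Under Rule 2, a user who is hit $m$ times per unit time breaks even at an offer of order $1/\sqrt m$. This is like uniform weighting with her degree replaced by her number of *released* items. Rule 1 serves items whose few holders must each contribute a large weight.

**Lemma 4.1** (Budget). *In every run, the offers at a user's hits satisfy $\sum x\le1.035$ under Rule 1 and $\sum x^2\le14$ under Rule 2.*

*Proof.* There are at most $\Delta$ hits at nonpositive balance, and each has $x\le1/(200\Delta)$. The hits at positive balance, other than the last, cost less than $6$ in total. The last has $x\le1$. So the two sums are at most $\frac1{200}+\frac6{200}+1$ and $1+12+1$. ∎

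## 5 Privacy Analysis

**Theorem 5.1.** *$\mathrm{POR}_1$, $\mathrm{POR}_2$ and POR are $(\varepsilon,\delta)$-DP.*

### 5.1 Meta-Algorithm

**Lemma 5.2** (One-sided privacy). *Let $P$ and $P'$ be the output laws of Algorithm 1 on $\mathcal S$ and $\mathcal S'=\mathcal S\cup\{S_v\}$. Under either rule, $P'(O)\le e^{\varepsilon_0}P(O)+\delta$ for every event $O$.*

*Proof.* Consider the run on $\mathcal S'$. A novel item has weight at most $1$. By (5), the probability that some novel item is released is at most $7\Delta r(1)\le\delta/2$.

A user's offer depends only on the time and her own earlier hits. So along a fixed transcript, every user other than $v$ makes the same offers on both datasets. For non-novel $i\in S_v$, put
$$\ell_i=\ln r(w_i)-\ln r(w_i-x_v)\ge0.$$
By (2), on transcripts without novel items the log-likelihood ratio is at most
$$Z=\sum_{\text{releases}}\ell_i-\int\sum_i\lambda_i(1-e^{-\ell_i})\,dt.$$
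Here and below, sums run over the non-novel items of $S_v$. It suffices to show that $\Pr(Z>\varepsilon_0)\le\delta/2$.

Under Rule 1, $\ell_i=a_1x_v$, so Lemma 4.1 gives $Z\le1.035a_1=\varepsilon_0$ in every run.

For Rule 2, fix an unreleased item and a time, and write $x=x_v$, $\ell=\ell_i$ and $s=s(w_i)$. We have $(\ln r)'(w)=a_2+s(w)/25$, and $s(w)\le s+1/(100L)$ on $[w_i-x,w_i]$. Therefore
$$z:=25L\ell\le25Lx(2a_2+s/25)=x(\sqrt L/2+Ls).$$
Set $f_i=z-Lx^2$. We claim that
$$\lambda_i(e^{f_i}-1)\le25L\lambda_i(1-e^{-\ell})+2e^{-K}.\tag{6}$$

**Case 1: $s=0$.** Then $Lx^2\ge4z^2$, so
$$f_i\le z-4z^2\le\frac z{1+2z}\le\ln\Big(1+\frac z{1+z}\Big).$$
It follows that $e^{f_i}-1\le z/(1+z)\le25L\ell/(1+\ell)\le25L(1-e^{-\ell})$.

**Case 2: $s>0$.** Then $w_i<100L$, so $\lambda_i\le e^{-K-2Ls^2}$. Maximizing over $x$ gives
$$f_i\le\frac{(\sqrt L/2+Ls)^2}{4L}\le\frac18+\frac{Ls^2}2.$$
Hence $\lambda_ie^{f_i}\le2e^{-K}$. This proves (6).

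Apply (3), with $f_i=0$ on all other items. By (6) and Lemma 4.1, the exponent is at least $25LZ-14L-14\Delta e^{-K}$. By Markov's inequality, it exceeds $L+\ln2$ with probability at most $\delta/2$. Otherwise
$$25LZ\le15L+\ln2+0.07\le16L,$$
so $Z\le0.64<\ln2\le\varepsilon_0$. ∎

### 5.2 Adaptive Algorithms

*Proof of Theorem 5.1.* We use the subsampling argument of [GKK+24]. Condition on which users other than $v$ are kept. With $P,P'$ as in Lemma 5.2, the output laws without and with $v$ are $P$ and $Q=(1-p)P+pP'$. Thus $Q(O)\ge e^{-\varepsilon}P(O)$, and
$$Q(O)\le(1-p+pe^{\varepsilon_0})P(O)+\delta=e^\varepsilon P(O)+\delta.$$
Both inequalities survive averaging over the kept users and the coin. ∎

### 5.3 Running Alongside MAD

The usual analysis of Gaussian thresholding adds two failure probabilities, which is known to be loose [WKZK22]. We use the slack to run our algorithm as well.

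We need two facts about Basic and unbiased MAD, proved for MAD in [CCEZ25, Section 5.2]. Adding a user changes the weight vector by at most $1$ in $\ell_2$. Also, all novel items receive a common weight $\alpha\ge1/\sqrt\Delta$.

**Theorem 5.3.** *There is a constant $c_0>0$ such that the following holds for sufficiently small $\delta$. Run MAD or Basic with its usual $\sigma,\rho$ for $(\varepsilon,\delta)$. Run $\mathrm{POR}_2$ with parameters $(c_0\varepsilon/L,\ \delta/10)$. The union of the two outputs is $(\varepsilon,\delta)$-DP.*

*Proof.* By composition, it suffices to show that the first algorithm is $(\varepsilon-c_0\varepsilon/L,\ 0.9\delta)$-DP.

Fix neighbors with $t$ novel items. Let $\kappa$ be the $\ell_2$ change of the other weights, so that $\kappa^2+t\alpha^2\le1$. Let $\zeta\le\delta/2$ be the probability that a novel item is output. The novel items have independent noise. So for every $\varepsilon'>0$, both DP inequalities hold with parameters $(\varepsilon',\ \psi(\varepsilon',\kappa/\sigma)+\zeta)$. First take $\varepsilon'=\varepsilon$.

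**Case 1: $\kappa^2\ge1/2$.** If $t\ge1$, then $\alpha\le1/\sqrt{2t}$ and hence $2t\le\Delta$. The term with index $2t$ in the definition of $\rho$ gives $\zeta\le1-\sqrt{1-\delta/2}\le0.27\delta$. If $t=0$, then $\zeta=0$. In both cases $\psi+\zeta\le0.77\delta$.

**Case 2: $\kappa^2<1/2$.** In the notation of Proposition 2.2, $\partial\psi/\partial\mu=\Phi'(z)$. This increases with $\mu$ on $(0,1/\sigma]$, where $z>0$. So $\psi$ is convex there and vanishes at $\mu=0$. Hence $\psi+\zeta\le\delta/(2\sqrt2)+\delta/2\le0.86\delta$.

Now lower $\varepsilon'$ by $c_0\varepsilon/L$, with $c_0\le1$. For every $\kappa\le1$, the value of $z$ stays above its value in (1) minus $O(1/\sqrt L)$. Hence $|\partial\psi/\partial\varepsilon'|\le\Phi(-z)=O(\delta L/\varepsilon)$ throughout. The increase in $\psi$ is $O(c_0\delta)$, which is at most $0.04\delta$ for small $c_0$. ∎

## 6 Utility Analysis

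### 6.1 Competitive Ratio Proof

**Theorem 6.1.**

*(a) For every $\tau\ge1.6(K+L)/\varepsilon$, POR is $\Omega(\min\{1,\varepsilon^2\tau^2/(LK^2)\})$-competitive at $\tau$.*

*(b) For every $\tau>0$, $\mathrm{POR}_2$ has competitive ratio at least $1-15\theta_2/(p\tau)=1-O\big((L+K\sqrt L)/(\varepsilon\tau)\big)$.*

We charge missed items to released ones. Let $C_u$ be the sum of user $u$'s offers at her hits after time $0$. Let $H_i=\int_{-1}^6\lambda_i\,dt$.

We can realize Algorithm 1 with independent $\mathrm{Exp}(1)$ variables $E_i$, releasing $i$ when its integrated rate reaches $E_i$. Fix all these variables except $E_i$, and let $H_i^\infty$ be the value of $H_i$ when $E_i=\infty$. Then $H_i=\min\{E_i,H_i^\infty\}$, and $i$ is released exactly when $E_i\le H_i^\infty$. The conditional mean of $H_i$ and the conditional release probability both equal $1-e^{-H_i^\infty}$. Thus
$$\mathbb E\sum_iH_i=\mathbb E|U|.\tag{7}$$

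Suppose $i$ has not been released before time $t\ge0$. By (4), its weight is at least $w_i(t)/e$ throughout $[t-1/K,t]$, so $H_i\ge r(w_i(t)/e)/K$. By (5) and $\ln H_i\le H_i$,
$$w_i(t)\le e\Big(\theta+\frac{\ln K+H_i}a\Big).\tag{8}$$
The sum $\sum_uC_u$ is the total weight, at release, of the items released after time $0$. Since $\ln K+1\le K\le a\theta$, equations (7) and (8) give
$$\mathbb E\sum_uC_u\le6\theta\,\mathbb E|U|.\tag{9}$$

**Lemma 6.2** (Charging). *Fix an interval $I\subseteq[0,6]$ of length at least $1$, and let $\bar x_u$ be the average of $x_u$ on $I$. Let $\gamma>0$, and let fixed numbers $y_{ui}\ge0$, for $i\in S_u$, give every item of a set $A$ total weight at least $(1+\gamma)\theta$. Suppose that in every run, every user satisfies*
$$\sum_i(y_{ui}-\bar x_u)_+\le DC_u.$$
*Then Algorithm 1 satisfies $|A|\le\big(1+(1+6D)/\gamma\big)\,\mathbb E|U|$.*

*Proof.* By (5), $w\le\theta+r(w)/a$ for every $w$. So an item $i$ that is never released has $\sum_{u:i\in S_u}\bar x_u\le\theta+H_i/a$. For $i\in A\setminus U$, this gives
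$$\gamma\theta\le\sum_{u:i\in S_u}(y_{ui}-\bar x_u)_++H_i/a.$$
Sum over these items and take expectations. By (7), (9) and $1/a\le\theta$, we get $\gamma\,\mathbb E|A\setminus U|\le(6D+1)\,\mathbb E|U|$. ∎

**Lemma 6.3** (Small entries). *Suppose an allocation with entries at most $\nu$ gives $m$ items weight at least $\mu/p$, where $\mu\ge8\nu\theta_2$. Then $\mathrm{POR}_2$ satisfies*
$$\mathbb E|U|\ge m\cdot\frac{1-4\nu/\mu}{1+\big(1+\frac3{4\nu^2}\big)\,8\nu\theta_2/\mu}.$$

*Proof.* Take $I=[0,6]$. We first show that a user with a low average offer has a large $C_u$:
$$\bar x_u<1/2\quad\Longrightarrow\quad C_u\ge\frac1{2\bar x_u}.\tag{10}$$

Choose $b^*<2$ with $\varphi(b^*)=2\bar x_u$. By Markov's inequality, $b_u<b^*$ for at least $3$ units of time in $I$. During that time, $\min\{b_u,b^*\}$ grows at unit speed. Its net change over $I$ is at most $2$, so hits lower it by at least $1$ in total.

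A hit at offer $x$ lowers the balance by $x^2/2$. Since $\varphi$ is $1$-Lipschitz, the new offer is at least $x/2$. If the hit lowers $\min\{b_u,b^*\}$, then the new offer is below $2\bar x_u$, so $x<4\bar x_u$. The decrease is then at most $x^2/2\le2\bar x_ux$. Summing over hits gives $1\le2\bar x_uC_u$, which is (10).

Let $y$ be the allocation, and put $y'=y/(2\nu)$, so that $y'_{ui}\le1/2$. If $\bar x_u\ge1/2$, then $\sum_i(y'_{ui}-\bar x_u)_+=0$. Otherwise (10) gives
$$\sum_i(y'_{ui}-\bar x_u)_+\le\sum_i\frac{(y'_{ui})^2}{4\bar x_u}\le\frac{C_u}{8\nu^2}.$$

We may assume that each of the $m$ items has $y$-weight exactly $\mu/p$. Its weight from the kept users has mean $\mu$ and variance at most $\nu\mu$. By Chebyshev's inequality, that weight is at least $\mu/2$ with probability at least $1-4\nu/\mu$. Its $y'$-weight is then at least $\mu/(4\nu)\ge(1+\gamma)\theta_2$, where $\gamma=\mu/(8\nu\theta_2)$.

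Condition on the kept users, and apply Lemma 6.2 to these items with $D=1/(8\nu^2)$. Averaging over the kept users finishes the proof. ∎

**Lemma 6.4** (Large entries). *Suppose an allocation whose nonzero entries exceed $\nu$ gives $m$ items weight at least $1.55(K+L)/\varepsilon$. Then $\mathrm{POR}_1$ satisfies $\mathbb E|U|=\Omega(\min\{1,\nu\})\,m$.*

*Proof.* Take $I=[3,6]$. If $C_u\le1/200$, then $u$ pays at most $1$ in total. Her balance is then at least $2$ on $I$, so $\bar x_u=1\ge y_{ui}$ for all $i$. Otherwise $\sum_iy_{ui}\le1/\nu\le200C_u/\nu$. So the hypothesis of Lemma 6.2 holds with $D=200/\nu$.

For $\varepsilon\le1$,
$$\frac\varepsilon p=\varepsilon+\frac\varepsilon{e^\varepsilon-1}\le\varepsilon+\frac1{1+\varepsilon/2}\le1+\frac{2\varepsilon}3,\qquad \varepsilon_0\ge\ln2+\frac\varepsilon2\ge\Big(1+\frac{2\varepsilon}3\Big)\ln2.$$
Thus $p\varepsilon_0\ge\varepsilon\ln2$, and so $\theta_1\le1.5p(K+L)/\varepsilon$.

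Assume again that the stated weights are exact. An item's weight from the kept users has mean $\mu=1.55p(K+L)/\varepsilon\ge1$ and variance at most $\mu$. By Cantelli's inequality, it is at least $0.98\mu\ge1.01\theta_1$ with probability at least $1/2501$. Apply Lemma 6.2 with $\gamma=0.01$ and average. ∎

*Proof of Theorem 6.1.* For (a), put $\nu=p\tau/(256\theta_2)$. Split an optimal allocation into its entries at most $\nu$ and the remaining entries. An item of weight at least $\tau$ gets at least $\tau/32=8\nu\theta_2/p$ from the first part, or at least $31\tau/32\ge1.55(K+L)/\varepsilon$ from the second.

One of these alternatives holds for at least half of the $\mathrm{OPT}_\tau$ items. Lemmas 6.3 and 6.4 therefore give POR the ratio $\Omega(\min\{1,\nu^2\})$. Since $\nu=\Theta\big(\varepsilon\tau/(L+K\sqrt L)\big)$ and $\varepsilon\tau\ge L$, this proves (a).

For (b), we may assume $\mu:=p\tau\ge15\theta_2$. Lemma 6.3 with $\nu=1$ gives the ratio $(1-4/\mu)/(1+14\theta_2/\mu)\ge1-15\theta_2/\mu$. ∎

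### 6.2 A Matching Bound for All Private Algorithms

**Theorem 6.5.** *If $\delta\le\min\{\varepsilon^2,1/\Delta\}$ and $\tau\ge L/\varepsilon$, then $R^*(\tau)=O(\min\{1,\varepsilon^2\tau^2/(L\ln^2\Delta)\})$.*

*Proof.* A dataset with a single item shows that $R^*\le1$. So we may assume $\varepsilon^2\tau^2\le L\ln^2\Delta/C$ for a large constant $C$. This forces $\ln^2\Delta\ge C$.

**The instance.** Let $k=\lfloor\Delta^{1/4}\rfloor$. Let $n=\Theta(\ln^2\Delta)$ be the largest even integer with $10\sqrt n\le\ln k$. There are $k$ items and $n$ groups, each of $g=\lceil L/(4\varepsilon)\rceil$ identical users. For $j\in[n]$, put
$$q_j=\frac j{n+1},\qquad \pi_j=q_je^{-2/\sqrt j}.$$
Independently for each item $i$, draw the set $T_i\subseteq[n]$ of groups that hold it, with
$$\Pr(T_i=T)\ \propto\ \prod_{j\le|T|}\frac{\pi_j}{1-\pi_j}.$$
Given $T_i\setminus\{u\}$, of size $j-1$, group $u$ holds $i$ with probability $\pi_j$.

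**The optimum is large.** Let $\mu_j=\Pr(|T_i|=j)$. Then
$$\frac{\mu_j}{\mu_{j-1}}=e^{-2/\sqrt j}\cdot\frac{1-q_j}{1-\pi_j}\le1,$$
so $\mu_0\ge1/(n+1)\ge e^{-\sqrt n}$. For $j\le n/2$, we have $(1-\pi_j)/(1-q_j)\le1+2/\sqrt j$, so the ratio is at least $e^{-4/\sqrt j}$. Hence $\mu_{n/2}\ge e^{-7\sqrt n}$.

The number of items held by at least $n/2$ groups is binomial, with mean at least $e^{3\sqrt n}\ge n^2$. It is therefore at least $n^2$ with probability at least $1/2$.

Put $m=\lfloor(ng/(2\tau))^2\rfloor$. Our assumption gives $m\ge1$, and $g\le2\tau$ gives $m\le n^2$. Choose $m$ of these items, and let each holder give each of them $1/\sqrt m$. They all reach weight $\tau$. Thus
$$\mathbb E\,\mathrm{OPT}_\tau\ge m/2=\Omega\big(n^2L^2/(\varepsilon^2\tau^2)\big).\tag{11}$$

**Private outputs are small.** For a group $u$ and an item $i$, let $j=|T_i\setminus\{u\}|+1$ and
$$z_{ui}=\begin{cases}\ln(q_j/\pi_j)&\text{if }u\in T_i,\\ \ln\big((1-q_j)/(1-\pi_j)\big)&\text{otherwise.}\end{cases}$$
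Let $Z_u(U)=\sum_{i\in U}z_{ui}$, which is at most $2k$.

Given the other groups' data, the variables $e^{z_{ui}}$ are independent with mean $1$. So if $U'$ is the algorithm's output with group $u$ deleted, then $\mathbb Ee^{Z_u(U')}=1$. By Markov's inequality and group privacy, the true output $U$ satisfies
$$\Pr(Z_u(U)>z)\le e^{g\varepsilon-z}+\delta e^{g\varepsilon}/\varepsilon\le e^{g\varepsilon-z}+e\delta^{1/4}.$$
Cap this bound at $1$ and integrate over $[0,2k]$. Since $k\le\delta^{-1/4}$, we get $\mathbb EZ_u(U)\le g\varepsilon+1+2e=O(L)$.

On the other hand, every output item has $j=|T_i|\ge1$. Suppose $j<n$, and put $v=\sqrt{j+1}$. Using $\ln x\le x-1$ and $1-e^{-x}\le2x/(2+x)$,
$$(n-j)\ln\frac{1-\pi_{j+1}}{1-q_{j+1}}\le v^2(1-e^{-2/v})\le\frac{2v^2}{v+1}.$$
Consequently,
$$\sum_uz_{ui}\ge2\sqrt j-\frac{2v^2}{v+1}=\frac{2v}{v+1}-2(v-\sqrt j)\ge\frac{2\sqrt2}{\sqrt2+1}-2(\sqrt2-1)>\frac13.$$
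If $j=n$, the sum is $2\sqrt n>1/3$. Therefore $\mathbb E|U|\le3\sum_u\mathbb EZ_u(U)=O(nL)$. Comparing with (11) gives $R^*(\tau)=O(\varepsilon^2\tau^2/(nL))$. ∎

**Corollary 6.6.** *For sufficiently small $\delta$ and $\Delta\le\delta^{-1/2}$, we have $R^*(\rho)=\Theta(\min\{1,L/\ln^2\Delta\})$, and POR attains this order.*

*Proof.* By (1), $\rho=\Theta(L/\varepsilon)$ and $\varepsilon\rho/(K+L)\ge2/\sqrt{1.5}-o(1)>1.6$. Apply Theorems 6.1 and 6.5. ∎

### 6.3 Example Showing a Gap Between POR and MAD

Take the parameters of Corollary 6.6, and suppose $f=\lceil\tau\rceil\le\frac34\rho\sqrt\Delta$. This allows both $\tau=\rho$ and $\tau=\rho\sqrt\Delta/2$. Let $f$ users share one item, and give each user $\Delta-1$ further items of her own. Then $\mathrm{OPT}_\tau\ge1$.

No weight is large enough to be rerouted, so MAD coincides with Basic. The shared item has weight at most $3\rho/4$. Every other item is output with probability at most $\delta/\Delta$. By (1), the expected output size is at most
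$$\Phi\big(-\rho/(4\sigma)\big)+f\delta=\delta^{\Omega(1)}.$$
Disjoint copies give the same ratio with an arbitrarily large optimum.

### 6.4 Smaller Thresholds and Unbounded Sets

Group privacy, applied to $\lceil\tau\rceil$ users who hold one item, gives $R^*(\tau)\le e\delta^\eta/\varepsilon$ for $\tau\le(1-\eta)L/\varepsilon$. For fixed $\varepsilon$ and $\ln\Delta=o(L)$, the next result therefore places a sharp transition at $L/\varepsilon$. We do not claim that its algorithm is efficient.

**Proposition 6.7.** *For $\eta\in(0,1)$ and $\tau\ge(1+\eta)(K+L)/\varepsilon$, we have $R^*(\tau)=\Omega_\eta(\min\{1,\varepsilon^2\tau^2/(LK^2)\})$.*

*Proof.* We replace $\mathrm{POR}_1$ by an exponential mechanism [MT07]. Put $\theta=(K+L)/\varepsilon$. Let $F(U)$ be the largest number of users who can each be assigned to an item of $U$ that they hold, with at most $\lceil\theta\rceil$ users per item. Output $U\subseteq\mathcal U$ with probability proportional to $e^{\varepsilon(F(U)-\theta|U|)}$.

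A novel item raises $F$ by at most $1$, so some novel item appears with probability at most $\Delta e^{\varepsilon-K-L}\le\delta$. On sets without novel items, the new user raises $F$ by $0$ or $1$. So the law conditioned on these sets is within a factor $e^{\pm\varepsilon}$ of the old law. This proves privacy.

Split an optimal allocation at $\nu=\eta p\tau/(32\theta_2)$. Lemma 6.3 handles the items that get at least $\eta\tau/4$ from small entries. The other items of weight at least $\tau$ form a set $A$, and each gets at least $(1+\eta/2)\theta$ from large entries.

Fix an optimal assignment for each $U$. Call $i\notin U$ *free* if at least $\theta$ of its holders are unassigned. In that case $U\cup\{i\}$ is at least as likely as $U$. So the expected number of free items is at most $\mathbb E|U|$.

An item of $A\setminus U$ that is not free gets at least $\eta\theta/2$ from the large entries of assigned users. There are at most $2\theta|U|$ assigned users, and the large entries of each sum to at most $1/\nu$. Hence $|A|\le(2+4/(\eta\nu))\,\mathbb E|U|$. Conclude as in Theorem 6.1. ∎

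Beyond $\Delta=1/\delta$, the ratio stops decreasing. The algorithm that shows this publishes raw data with small probability, so it serves only to determine $R^*$.

**Proposition 6.8.** *There is a constant $C$ such that, if $\delta\le\varepsilon^2$, $1/\delta\le\Delta\le\infty$ and $\tau\ge CL/\varepsilon$, then $R^*(\tau)=\Theta(\min\{1,\varepsilon^2\tau^2/L^3\})$.*

*Proof.* The upper bound is Theorem 6.5 with set size $\lfloor1/\delta\rfloor$. For the lower bound, output the union of the results of three steps, which is private by composition.

1. With probability $\delta/3$, output $\mathcal U$.
2. Publish each user's set independently with probability $\delta/3$, and delete the published items from all sets.
3. Discard the users with more than $\delta^{-4}$ remaining items. Run POR on the resulting dataset $\mathcal S^-$, with parameters $(\varepsilon,\delta/3)$ and cap $\lceil\delta^{-4}\rceil$.

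Since $f(1-\delta/3)^f\le3/\delta$ for all $f$, at most $3|\mathcal U|/\delta$ user–item pairs survive Step 2 in expectation. In any allocation, a discarded user with $d$ remaining items gives them total weight at most $\sqrt d\le\delta^2d$. So the expected number of remaining items that lose more than one unit of weight is at most $3\delta|\mathcal U|$. By Step 1, this is at most $9\,\mathbb E|U|$. Hence
$$\mathrm{OPT}_\tau(\mathcal S)\le10\,\mathbb E|U|+\mathbb E\,\mathrm{OPT}_{\tau-1}(\mathcal S^-).$$
Apply Theorem 6.1(a), where now $K=O(L)$. ∎

## 7 Parallel Implementation

As is usual in massively parallel computation, a join or a sum by key counts as $O(1)$ rounds. We assume exact real arithmetic and sampling. We also assume that a machine can store one user's set with polylogarithmic overhead. Let $N=\sum_u|S_u|$, and let polylog mean $\mathrm{polylog}(N\Delta/\delta)$.

**Theorem 7.1.** *Under either rule, Algorithm 1 can be sampled exactly by a procedure that, with probability at least $1-\delta/N$, uses polylog rounds and $N\cdot$polylog work.*

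*Proof.* Let $d\in\{1,2\}$ be the rule. For a large constant $C$, put
$$G=C\ln(N\Delta/\delta),\qquad W=e\big(\theta+(\ln K+G)/a\big),\qquad h=1/\lceil2KW\rceil.$$
Then $W$ and $1/h$ are polylog. Write $\Lambda_u=\sum_{i\in S_u}\lambda_i$.

**Regular states.** Each $H_i\le E_i$ is at most $G$, except with probability $e^{-G}$. Apply (3) with $f_i=-x_u^d$ on $S_u$ and $f_i=0$ elsewhere. Lemma 4.1 and the bound $1-e^{-z}\ge z/2$ on $[0,1]$ show that $\int x_u^d\Lambda_u\,dt\le28+2G$, except with probability $e^{-G}$.

Suppose these bounds hold for all items and users, and let $t\ge0$. By (8), every unreleased item has $w_i(t)\le W$. By (4), throughout $[t-h,t]$ its weight is at least $w_i(t)-1/2$, so its rate is at least $\lambda_i(t)/e$. On the same interval, $x_u\ge x_u(t)/2$. Comparing with the two integral bounds, there is a $B=O(G/h)$ such that
$$w_i(t)\le W,\qquad\lambda_i(t)\le B,\qquad x_u(t)^d\Lambda_u(t)\le B\tag{12}$$
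for all unreleased items and all users. Call such a state *regular*.

**The procedure.** On $[-1,0]$ the offers are constant, so items are released independently and $O(1)$ rounds suffice. Divide $[0,6]$ into windows of length $h$.

At the start $t_0$ of a window, put $\bar r_i=r(e^{Kh}w_i(t_0))$ for each unreleased item. By (4), this bounds the item's rate in the window. Draw a unit-intensity Poisson set of points $(i,t,z)$ with $t\in(t_0,t_0+h]$ and $z\in[0,\bar r_i]$.

For a subset $Y$ of the points, let $\lambda_i^Y(t)$ be the rate obtained by treating every point of $Y$ before $t$ as a release. Each such point hits the holders of its item, and that item's rate becomes $0$. Starting from $Y_0=\emptyset$, iterate
$$Y_{j+1}=\{(i,t,z):z\le\lambda_i^{Y_j}(t)\}$$
until nothing changes.

Whether a point belongs to $Y_{j+1}$ depends only on the earlier points of $Y_j$. By induction in time order, the iteration reaches a unique fixed point. That fixed point is the standard thinning construction of the true process. So the output law is exact, whether or not the states are regular.

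**Influence of one point.** Condition on a regular state at $t_0$. Add one point of item $i$ to an arbitrary $Y$. Let $u$ hold $i$, and put $x=x_u(t_0)$. Her offers in the window are at most $2x$ for every $Y$. We claim that they change by $O(K^2x^{d+1})$.

If $x>1/(400K)$, the claim follows from the bound $2x$. Otherwise $c\circ\varphi$ has derivative in $[0,1]$ at all attainable balances, so the update $b\mapsto b-c(\varphi(b))$ is $1$-Lipschitz. Her later balances then change by at most $c(2x)$. Her offers change by at most $2Kx\,c(2x)$, which proves the claim.

We have $e^{Kh}W\le W+1$, so $\bar r_{i'}\le e^2\lambda_{i'}(t_0)$ for every unreleased item $i'$. Recall that $\ln r$ is $2$-Lipschitz. By (12), at any time the absolute changes of all the rates sum to at most
$$\bar r_i+O(K^2)\sum_{u:i\in S_u}x_u(t_0)^{d+1}\Lambda_u(t_0)\le\Gamma,\qquad\text{where }\Gamma=O(K^2BW).$$

**Convergence.** Let $D_j(t)$ be the expected number of points before $t$ in the symmetric difference $Y_j\triangle Y_{j+1}$. The rates $\lambda^{Y_j}$ are predictable. The compensation formula for Poisson processes and the influence bound give
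$$D_j(t)=\mathbb E\int_{t_0}^t\sum_i\big|\lambda_i^{Y_j}-\lambda_i^{Y_{j-1}}\big|\,dt'\le\Gamma\int_{t_0}^tD_{j-1}(t')\,dt'.$$
Since $D_0\le e^2NB$, we obtain $D_j\le e^2NB(\Gamma h)^j/j!$. This is below $e^{-G}$ for some $j=O(\Gamma h+G+\ln(NB))$, which is polylog.

Each item has $O(G)$ points in the window, except with probability $e^{-G}$. An iteration sends the points to the holders, lets each user scan her points in time order, and sums the offers at each point. This takes $O(1)$ rounds and $N\cdot$polylog work. A union bound over the items, the users and the $6/h$ windows completes the proof. ∎

## 8 Conclusion

We have determined, up to constant factors, how well a private algorithm can compete with the best allocation of user weights, including at the threshold that MAD itself uses. A parallel algorithm attains the optimal ratio.

POR needs polylogarithmically many rounds where MAD needs a constant number, and we do not know whether this is necessary. Our constants are large, and we make no empirical claims. Containing MAD's entire output costs a factor $\ln(1/\delta)$ in the benchmark threshold, which may be avoidable. When $\ln\Delta$ is comparable to $\ln(1/\delta)$, the exact location of the transition between $\ln(1/\delta)/\varepsilon$ and $\ln(\Delta/\delta)/\varepsilon$ remains open.
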